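\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\dv}{\mathop{\mathrm{div}}}
\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\be}{\mathbf{e}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Lloc}{L^2_{\mathrm{loc}}}
\newcommand{\Rre}{R^{\mathrm{re}}}
\newcommand{\Rim}{R^{\mathrm{im}}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\bka}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\it Proof}.\quad}
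\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{Selection of an unstable excited state with positive probability for nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the cubic Schr\"odinger equation in $\R^3$ with a potential satisfying the Fermi golden rule, every small $H^1$ solution splits into a nonlinear bound state and a free wave. The data which select an excited state have been expected to lie on a manifold of positive codimension. We show that this is false. For a class of potentials with three eigenvalues, which we prove to be nonempty, an orbitally unstable excited state is selected with positive probability under a centered Gaussian measure of full support on $H^1$. The proof constructs an arbitrarily small incoming wave which locks the phases of the three modes and distributes the radiation damping of one mode among all of them.
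\end{abstract}

\tableofcontents

\section{Introduction}

We study small solutions of the cubic equation
\begin{equation}\label{NLS}
i\partial_t\psi=H\psi+f(\psi),\qquad f(\psi)=\kappa|\psi|^2\psi,\qquad \psi(0)=\psi_0\in H^1(\R^3).
\end{equation}
Here $\kappa=\pm1$ and $H=-\Delta+V$, with $V$ real and rapidly decaying. Small solutions are global and stay small in $H^1$, by the conservation of $\norm{\psi}_{L^2}$ and of
\[
\mathcal E(\psi)=\int\tfrac12|\nabla\psi|^2+\tfrac12V|\psi|^2+\tfrac\kappa4|\psi|^4\,dx .
\]

Let $e_0<e_1<\cdots<0$ be the eigenvalues of $H$, assumed simple, and let $\phi_j$ be real normalized eigenfunctions. From each of them bifurcates a family of standing waves, with real profiles $Q_{j,n}=n\phi_j+O(n^3)$ and $\norm{Q_{j,n}}_{L^2}=n$. They are the {\it ground states} if $j=0$ and the {\it excited states} if $j>0$. We say that a solution {\it selects} $Q_{j,n}$ if
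\begin{equation}\label{select}
\lim_{t\to\infty}\norm{\psi(t)-e^{-i\vt(t)}Q_{j,n}-e^{it\Delta}\psi_+}_{H^1}=0
\end{equation}
for some real function $\vt$ and some $\psi_+\in H^1$.

There are two basic questions. The first is whether every small solution selects a bound state. The second is how large the set of data selecting an excited state can be. Excited states are unstable, so one expects this set to have positive codimension, and the ground state to be selected almost surely.

Let us recall what is known. When $H$ has one eigenvalue, only the first question arises. It is answered in \cite{SW1,PW} for localized data and in \cite{GNT} for $H^1$ data.

When $H$ has two eigenvalues and $e_0<2e_1$, small localized solutions are classified in \cite{TY3,SW3}, using the nonlinear Fermi golden rule of \cite{Si}. The principle that generic data select the ground state is put forward in \cite{SW3}. Manifolds of finite codimension which converge to excited states are constructed in \cite{TY2}, and in \cite{GP} for a degenerate eigenvalue. See \cite{Sch,Be} for such manifolds near large unstable solitons.

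When $H$ has more eigenvalues, localized data are treated near ground states in \cite{Ts} and near first excited states in \cite{NPT}, again with $e_0<2e_1$. Cuccagna and Maeda \cite{CM1,CM2,CM3} answered the first question in $H^1$ for any number of nonresonant eigenvalues, under a Fermi golden rule of arbitrary order. Concerning the second question, they suggest in \cite[\S1]{CM1} that the solutions selecting an excited state lie on a manifold, as in \cite{TY2,Be,GP}. If $e_0<2e_j$, this is supported by the exponential instability of $Q_{j,n}$. If $2e_j<e_0$, the instability is purely nonlinear, and to our knowledge the question has been open.

In this paper we answer it in the negative. For suitable $V$, the data selecting the single excited state $Q_n:=Q_{1,n}$ form a set of positive Gaussian measure.

The mechanism is as follows. Near $Q_n$ there are two small modes $z_0$ and $z_2$. Radiation damps $z_2$ and amplifies $z_0$. An incoming wave whose amplitude near the origin is $\alpha(t)$ has mass of order $\int|\alpha|^2dt$, but acts on the modes linearly in $\alpha$. A wave of small mass can therefore hold three phases in resonance for all time, including the phase of $Q_n$. Around this locked motion there are three oscillations. Some of them may be amplified, but their growth rates have a negative sum. We modulate the wave so that the oscillations are permuted periodically, and then each is damped at the mean rate.

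The main difficulty is that the three locking forces must be comparable, the wave must be square integrable in time, and the damping rate must not be integrable. We reconcile these demands by letting the modes decay at different rates, $|z_0|\sim t^{-2/9}$ and $|z_2|\sim t^{-1/3}$, and by using resonances of orders three, five and seven.

Phase locking by a slowly chirped force is known for ordinary differential equations as autoresonance, see \cite{GKT,Su} for attracting locked solutions and for decaying forces. The idea of stabilizing a linear system of negative trace by mixing its modes goes back to Meerkov \cite{Me} and Arnold, Crauel and Wihstutz \cite{ACW}.

\bigskip
We make four assumptions.

\medskip\noindent{\bf Assumption A0}. $V$ is a real Schwartz function, and $H$ has neither an eigenvalue nor a resonance at zero. It has exactly three eigenvalues $e_0<e_1<e_2<0$. They are simple and rationally independent. We write $\be=(e_0,e_1,e_2)$.

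\medskip\noindent{\bf Assumption A1}. $\ 3e_0<4e_1$, $\ e_1<2e_2$ and $\ e_1+e_2<e_0$.

\medskip
For example, A1 holds near $\be=(-1.4,-1,-0.45)$. Let $\mathcal Z$ be the set of $m\in\Z^3$ with $m_0+m_1+m_2=1$, and let $\norm m=\sum|m_j|$. For $z\in\C^3$ put $z^m=\prod z_j^{m_j}$, where a negative power $z_j^{-a}$ stands for $\bar z_j^a$. Call $m$ {\it open} if $m\cdot\be>0$ and {\it closed} otherwise. By A1, an open index satisfies
\begin{equation}\label{open}
m_2\ge2,\qquad\text{or}\quad m_2=1,\ m_0\le-2,\qquad\text{or}\quad m_2\le0,\ m_0\le-3 .
\end{equation}
Write $m'\prec m$ if $|m_j'|\le|m_j|$ for all $j$ and $\norm{m'}<\norm m$. The minimal open indices are then
\[
m^1=(0,-1,2),\quad m^2=(-3,4,0),\quad m^3=(-2,2,1),\quad m^4=(-1,0,2).
\]
Following \cite{CM2}, set $\varphi_m=\phi_j$ if $z^m=z_j$. For $\norm m\ge3$ define recursively
\begin{equation}\label{Gm}
G_m=\kappa\sum_{z^a\overline{z^b}z^c=z^m}\varphi_a\varphi_b\varphi_c,\qquad
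\varphi_m=-(H-m\cdot\be)^{-1}G_m ,
\end{equation}
where $a,b,c\in\mathcal Z$. Both formulas are used for $m\prec m^k$, and the first also for $m=m^k$. Let $P_c$ be the projection on the continuous subspace of $H$, and $R^\pm(\nu)=(H-\nu\mp i0)^{-1}P_c$. We write $(u,v)=\int\bar uv$ and $\bka{u,v}=\Re(u,v)$.

\medskip\noindent{\bf Assumption A2}. Fermi golden rule. For $k=1,\dots,4$, the number
\[
\beta_k+i\gamma_k:=(G_{m^k},R^+(m^k\cdot\be)G_{m^k})
\]
has imaginary part $\gamma_k>0$.

\medskip\noindent{\bf Assumption A3}. Nondegenerate frequency shifts. Let
\[
A_{jl}=\kappa(2-\delta_{jl})\int\phi_j^2\phi_l^2\quad(0\le j,l\le2),\qquad B_{kl}=m^k\cdot Am^l\quad(1\le k,l\le3).
\]
The numbers $B_{11}$, $B_{12}$, $B_{13}$, $B_{11}B_{22}-B_{12}^2$ and $\det B$ are nonzero.

\medskip
Assumptions A0 and A2 are the hypotheses of the main theorem of \cite{CM2}. Hence every small solution satisfies \eqref{select} for some $j$ and some $n\ge0$. It follows, as in \cite{CM1}, that $Q_n$ is orbitally unstable. Indeed, arbitrarily near $Q_n$ there are data with the same mass and less energy, and the conservation laws prevent them from selecting any $Q_{1,n'}$. Our proof does not use the theorem of \cite{CM2}, nor the case $k=4$ of A2.

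Our main result is the following.

\begin{theorem}\label{main}
Assume A0--A3. There is $n_0>0$ such that, for every $n\in(0,n_0)$ and $\delta>0$, there are $\psi_*\in H^1\cap L^1$, $F\in H^1$ and $\delta'>0$ with
\[
\norm{\psi_*-Q_n}_{H^1\cap L^1}+\norm F_{H^1}<\delta
\]
and the following property. If $\lambda\in\R$ and $|\lambda-1|+\norm v_{H^1\cap L^1}<\delta'$, then the solution of \eqref{NLS} with $\psi_0=\psi_*+\lambda F+v$ selects $Q_n$.
\end{theorem}

By a Lipschitz hypersurface of $H^1$ we mean the graph of a Lipschitz function over a closed real hyperplane.

\begin{corollary}\label{cor}
Assume A0--A3, and let $0<n<n_0$ and $\delta>0$. Let $\mathcal B$ be the set of data with $\norm{\psi_0-Q_n}_{H^1}<\delta$ which select $Q_n$. Then $\mathcal B$ contains a set of positive measure for some centered Gaussian measure of full support on $H^1$. Moreover, $\mathcal B$ cannot be covered by countably many Lipschitz hypersurfaces. In particular, it lies in no $C^1$ submanifold of positive codimension.
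\end{corollary}

The Fermi golden rule is usually left as a hypothesis. A counterexample requires that we verify it.

\begin{proposition}\label{example}
For each $\kappa=\pm1$ there are potentials $V\in C_c^\infty(\R^3)$ which satisfy A0--A3.
\end{proposition}

The Gaussian measure is constructed from $F$, and the slow local decay of $e^{-itH}F$ is essential to the proof. We make no claim about measures carried by $H^1\cap L^1$.

The paper is organized as follows.

In \S2 we compute the linear response to a slowly modulated source.

In \S3 we introduce coordinates in which the equations of the modes are Hamiltonian up to negligible errors.

In \S4 we choose the modulation so that a six-dimensional reduced system has an attracting periodic orbit.

In \S5 we construct $F$, derive the reduced system from \eqref{NLS}, and prove Theorem \ref{main} and Corollary \ref{cor}.

In \S6 we prove Proposition \ref{example}.

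\section{Linear analysis}

Fix a large $r$. Let $H^s_a=\bka x^{-a}H^s$, $L^2_a=H^0_a$ and $\Lloc=L^2_{-r}$. We write $R^\pm=\Rre\pm i\Rim$, where $\Rre$ and $\Rim$ preserve real functions. The following estimates are known.

\begin{lemma}\label{linear}
Assume A0. For real $\nu\ne0$, the operators $R^\pm(\nu):L^2_r\to H^2_{-r}$ are bounded and locally Lipschitz in $\nu$. Moreover
\begin{align}
\norm{e^{-itH}P_cu}_{L^q}&\lesssim|t|^{-3/2+3/q}\norm u_{L^{q'}}&&(2\le q\le\infty),\label{decay}\\
\norm{e^{\mp itH}R^\pm(\nu)u}_{\Lloc}&\lesssim\bka t^{-3/2}\norm u_{L^2_r}&&(t\ge0).\label{sdecay}
\end{align}
If $i\partial_tu=Hu+P_cg$ and $u=P_cu$ on an interval containing $t_0$, then
\begin{equation}\label{Str}
\norm u_{L^\infty H^1\cap L^2W^{1,6}}\lesssim\norm{u(t_0)}_{H^1}+\norm g_{L^2W^{1,6/5}}.
\end{equation}
\end{lemma}

For the resolvent see \cite{JK}, for \eqref{decay} see \cite{JSS}, and for \eqref{Str} see \cite{KT,Ya}. For $\nu>0$, \eqref{sdecay} is the singular decay estimate of \cite{SW2,TY1}, in the form stated in \cite[Lemma 2.2]{NPT}. For $\nu<0$ it follows from \eqref{decay}, since $R^\pm(\nu)$ then preserves $L^2_r$.

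For $t\ge t_0\ge1$ let
\[
\e(t)=t^{-1/9},\qquad \Lambda(t)=\e(t)^8+\e(t_0)^5\bka{t-t_0}^{-3/2}.
\]
With absolute constants, we have
\begin{equation}\label{conv}
\Lambda\lesssim\e^5,\qquad \int_{t_0}^t\bka{t-s}^{-3/2}g(s)\,ds\lesssim g(t)\quad\text{for } g=\e^5\text{ and }g=\Lambda .
\end{equation}

\begin{lemma}[Linear response]\label{response}
Let $u\in L^2_r$ and $\nu\ne0$. Suppose that $|\sigma|\lesssim\e^5$ and $|\dot\sigma+i\nu\sigma|\lesssim\e^9$ on the interval of integration. Then, in $\Lloc$,
\begin{align}
-i\int_{t_0}^te^{-i(t-s)H}P_cu\,\sigma(s)\,ds&=-\sigma(t)R^+(\nu)u+O(\Lambda),\label{ret}\\
\int_{t_0}^\infty e^{-i(t-s)H}P_cu\,\sigma(s)\,ds&=2\sigma(t)\Rim(\nu)u+O(\Lambda).\label{inc}
\end{align}
\end{lemma}

\pf We have
\[
\frac d{ds}\big[e^{-i(t-s)H}\sigma R^\pm u\big]=e^{-i(t-s)H}\big[i\sigma P_cu+(\dot\sigma+i\nu\sigma)R^\pm u\big].
\]
Integrate this over $(t_0,t)$ with the sign $+$, and over $(t,\infty)$ with the sign $-$. Then apply \eqref{sdecay} and \eqref{conv}. \epf

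\section{Equations and main terms}

\subsection{The profile}

Write $z_j=\sqrt{I_j}\,e^{-i\vt_j}$ and $z_\perp=(z_0,z_2)$. We give $z_0,\bar z_0$ the {\it weight} 2 and $z_2,\bar z_2$ the weight 3. A function has weight at least $w$ if it is a finite sum of smooth functions times monomials of weight at least $w$. A function is {\it admissible} if it is a finite sum $\sum_{m\in\mathcal Z}z^mc_m(I)$, with $c_m$ real and smooth near $I=0$.

The next lemma is a variant of the refined profile of \cite{CM2}. We need the additional properties (ii) and (iv).

\begin{lemma}\label{profile}
There are an admissible $\Phi(z)$ with values in $H^4_{3r}$ and a smooth $\varpi(I)\in\R^3$ such that, with
\[
Z=\sum_j\varpi_j(I)\partial_{\vt_j},\qquad \G=H\Phi+f(\Phi)-iD\Phi\,Z,\qquad \Omega(w,w')=\bka{iD\Phi\,w,D\Phi\,w'},
\]
the following hold near $z=0$.
\begin{enumerate}
\item[(i)] $\Phi=\sum z_j\phi_j+O(|z|^3)$, $\ \varpi=\be+AI+O(|I|^2)$, and $\Phi(0,n,0)=Q_n$.
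\item[(ii)] The one-form $\bka{\G,D\Phi\,\cdot}$ is $O(|z_\perp|^7)$.
\item[(iii)] $P_c\G-\sum_{k=1}^3z^{m^k}G_k(I_1)$ has weight at least $8$, where the $G_k$ are real and smooth, and $G_k(0)=P_cG_{m^k}$.
\item[(iv)] $\Omega=\frac12\sum_jd\vt_j\wedge dI_j+O(|z_\perp|^6)$.
\end{enumerate}
\end{lemma}

\pf We first seek $\Phi$ and $\varpi_jz_j$ as sums of monomials $z^mI_0^aI_2^b$ with coefficients depending on $I_1$. The {\it order} of a monomial is its degree in $z_\perp,\bar z_\perp$, and it is open or closed according to $m$. Put
\[
\Pi_j=(\partial_{z_j}\Phi,\G)+(\G,\partial_{\bar z_j}\Phi),\qquad\text{so that}\quad\bka{\G,D\Phi\,w}=\Re\sum\bar w_j\Pi_j .
\]
Both $\G$ and $\Pi_j$ are admissible. We normalize $\Phi$ as follows. The coefficients of open monomials have no $P_c$ part. The $\phi_j$ component of the coefficient of $z_jI_0^aI_2^b$ is $1$ if $a=b=0$, and is $0$ otherwise.

For $d=0,\dots,6$ we choose the terms of order $d$ in $\Phi$ and $\varpi_jz_j$. For $d=0,1$ all monomials are closed, and we require that $\G$ have no terms of order $d$. For $d\ge2$ we require that the $\Pi_j$ have no terms of order $d$, and that $P_c\G$ have no closed terms of order $d$. Since $\G$ vanishes at orders $0$ and $1$, the new terms enter these conditions only through $\G$, and later terms do not enter. Thus each step is a finite system of equations with the parameter $I_1$.

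Consider the equations attached to a monomial, and let $c$ be its coefficient in $\Phi$. Their main term is $(H-m\cdot\be)c$. If $m$ is open, only the discrete part of this term is used. If $z^m=z_j$, it is replaced by $(H-e_j)c-c'\phi_j$, where $c'$ is the new coefficient of $\varpi_j$. By A0 and the normalization, the main term is an isomorphism in each case. For $d\ge2$, every other term containing an unknown has gained at least two factors $z_1$ or $\bar z_1$. It therefore contains a factor $I_1$, or involves an unknown attached to a monomial of smaller total degree. So at $I_1=0$ the system is triangular with invertible diagonal. For $d=0,1$ the same is true of the linearized system at $I_1=0$, $\varpi=\be$. The implicit function theorem gives real smooth solutions. This proves (ii).

By \eqref{open}, the only open monomials of weight at most $7$ are $z^{m^1},z^{m^2},z^{m^3}$. For $m\prec m^k$, the Taylor coefficient of $z^m$ in $\G$ vanishes. For its $P_c$ part this holds because $m$ is closed, and for its discrete part it follows from the vanishing of $\Pi_j$ by induction on $\norm m$. Hence the corresponding Taylor coefficients of $\Phi$ obey \eqref{Gm}. This proves (iii). The coefficient of $z_jI_l$ in $\Pi_j$ is $A_{jl}-\partial_{I_l}\varpi_j(0)$, which gives the expansion of $\varpi$.

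We turn to (iv). By definition $\iota_Z\Omega=d\mathcal E(\Phi)-\bka{\G,D\Phi\,\cdot}$, and $\Omega$ is closed. So the Lie derivative $\mathcal L_Z\Omega$ is $O(|z_\perp|^6)$. The form $\Omega$ is a finite sum of Fourier modes $\Omega_l$, $l\in\Z^3$, with respect to the rotations of the $z_j$. These rotations preserve $Z$, so each mode satisfies
\[
O(|z_\perp|^6)=\mathcal L_Z\Omega_l=i(l\cdot\varpi)\Omega_l+\sum_jd\varpi_j\wedge\iota_{\partial_{\vt_j}}\Omega_l=\big(i\,l\cdot\be+O(|z|^2)\big)\Omega_l .
\]
Thus $\Omega_l=O(|z_\perp|^6)$ for $l\ne0$. Write $\Phi=\sum z^mc_m(I)$. We have $\Omega=\frac12d\bka{i\Phi,d\Phi}$. As the $c_m$ are real, the average of $\bka{i\Phi,d\Phi}$ over the rotations is $-\sum\mathcal I_jd\vt_j$, where
\[
\mathcal I_j=\sum_mm_j|z^m|^2\norm{c_m(I)}_{L^2}^2=I_j(1+O(|I|)).
\]
Hence $\Omega_0=\frac12\sum d\vt_j\wedge d\mathcal I_j$. Finally take $z_j(\mathcal I_j/I_j)^{1/2}$ as new coordinates. This smooth change preserves what we have proved and gives (iv). It also gives $\norm{\Phi(0,n,0)}_{L^2}=n$, so that $\Phi(0,n,0)=Q_n$. \epf

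\subsection{Decomposition of the solution}

As in \cite{GNT,CM3}, the implicit function theorem gives a unique decomposition of a small $\psi$,
\begin{equation}\label{dec}
\psi=\Phi(z)+\eta,\qquad \bka{i\eta,D\Phi(z)w}=0\quad\text{for all }w\in\C^3,
\end{equation}
with $z$ a smooth function of $\psi\in H^{-1}$. The orthogonality conditions determine the discrete part of $\eta$ from $\xi=P_c\eta$. Thus $\eta=T(z)\xi$, where $T(z)$ is real linear, and $T(z)-1$ maps $\Lloc$ to the span of the $\phi_j$ with norm $O(|z|^2)$. By uniqueness,
\begin{equation}\label{sym}
T(\omega z)\omega\xi=\omega T(z)\xi\quad(|\omega|=1),\qquad T(\bar z)\bar\xi=\overline{T(z)\xi}.
\end{equation}
By Lemma \ref{profile} (ii), $-i\G$ satisfies the orthogonality conditions up to $O(|z_\perp|^7)$. Hence
\begin{equation}\label{GT}
\G=iT(z)(-iP_c\G)+O(|z_\perp|^7).
\end{equation}

Let $\psi(t)$ be a small solution. Put $y=\dot z-Z$ and $N=N_2+N_3$, where $N_2=\frac12D^2f(\Phi)(\eta,\eta)$ and $N_3=f(\eta)$. Then
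\begin{equation}\label{eta}
i\partial_t\eta+iD\Phi\,y=(H+Df(\Phi))\eta+\G+N .
\end{equation}
With $W(z)=P_cDf(\Phi(z))T(z)$, this gives
\begin{equation}\label{xi}
i\partial_t\xi=H\xi+W(z)\xi+P_c(\G+N-iD\Phi\,y).
\end{equation}
To find $y$, pair \eqref{eta} with $D\Phi\,w$. Differentiating \eqref{dec} and the definition of $\G$, we have
\begin{align*}
\bka{i\partial_t\eta,D\Phi\,w}&=-\bka{i\eta,D^2\Phi(Z+y,w)},\\
\bka{(H+Df(\Phi))\eta,D\Phi\,w}&=\bka{\eta,D\G\,w}-\bka{i\eta,D^2\Phi(Z,w)} .
\end{align*}
Therefore
\begin{equation}\label{mod}
\Omega(y,w)=D_z\HH\,w+\bka{i\eta,D^2\Phi(y,w)}+\bka{\G+N_3,D\Phi\,w},
\end{equation}
where the derivative is taken at fixed $\eta$, and
\begin{equation}\label{HH}
\HH(z,\eta)=\bka{\G(z),\eta}+\tfrac12\bka{Df(\Phi(z))\eta,\eta}.
\end{equation}

\section{Stabilizing the reduced system}

Let $X=(\theta,J)\in\R^3\times\R^3$, with components numbered $0,1,2$. Given real periodic functions $p_1,p_2,p_3$ of a variable $\tau$, put
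\[
b_1=p_1+i\gamma_1,\qquad b_2=p_2,\qquad b_3=p_3,
\]
and
\[
h_n=\tfrac12J\cdot AJ+2\gamma_1m^1\cdot\theta-2n\beta_1J_2+\sum_{k=1}^3(2+nm_2^kJ_2)\Re\big(b_k(\tau)e^{im^k\cdot\theta}\big).
\]
In \S5 we will meet a system $X'=\mathcal V_n(X,\tau)$ of the form
\begin{equation}\label{Vn}
\mathcal V_n=(\partial_Jh_n,-\partial_\theta h_n)+n\Gamma X+O(n^2),\qquad \Gamma X=(0,-4\gamma_1J_2m^1).
\end{equation}
The remainder is smooth, has the period of $p$, and is $O(n^2)$ in $C^2(\{|X|\le1\})$. Note that $\tr\Gamma=-8\gamma_1<0$.

\begin{proposition}\label{stable}
There are smooth functions $p_k$ of some period $L$ with the following property. For every family \eqref{Vn} and all small $n>0$, there is an $L$-periodic solution $X_n=O(n)$ whose Floquet multipliers lie in the open unit disc.
\end{proposition}

For $n=0$ the origin is an equilibrium, and the linearized vector field is
\[
\mathcal A_p(\theta,J)=\Big(AJ,\ 2\sum_kp_k(m^k\cdot\theta)m^k\Big).
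\]
Let $U_p(\tau)\in Sp(6,\R)$ be its fundamental matrix, with $U_p(0)=1$. The first lemma combines the scaling argument of \cite{FF} with the recurrence argument of \cite{JS}.

\begin{lemma}\label{dense}
There is a constant $p^0\in\R^3$ for which $\mathcal A_{p^0}$ has six distinct imaginary eigenvalues. The matrices $U_p(\tau)$, with $\tau>0$ and $p$ piecewise constant, are dense in $Sp(6,\R)$.
\end{lemma}

\pf Put $q_k=m^k\cdot\theta$ and $\ell_k=m^k\cdot AJ$. Since $\det B\ne0$, these six linear forms are coordinates. For constant $p$ the system reads $q''=2B\,\mathrm{diag}(p)\,q$. Let $\Delta_k\neq0$ be the leading principal minors of $B$, with $\Delta_0=1$, and take $p_k^0=-s^k\Delta_{k-1}/\Delta_k$. As $s\downarrow0$, the sum of the principal $k\times k$ minors of $B\,\mathrm{diag}(p^0)$ is $(-1)^ks^{1+\dots+k}(1+o(1))$. Its eigenvalues are therefore $-s^k(1+o(1))$, $k=1,2,3$. They have distinct moduli, so they are real and negative. This proves the first claim.

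The closure of the set of matrices $U_p(\tau)$ is a semigroup. It contains $e^{\tau\mathcal A_{p^0}}$ for all real $\tau$, because this group returns arbitrarily near the identity at large times. Using large $p_k$ on short intervals, we see that it also contains the Hamiltonian flow of each $q_k^2$ for all real times. So it contains the closed subgroup generated by these four flows. We identify the Lie algebra $\mathfrak g$ of this subgroup with a space of quadratic Hamiltonians.

The algebra $\mathfrak g$ contains $q_k^2$ and $h=\frac12J\cdot AJ$, and hence $\{\{q_k^2,h\},h\}=2\ell_k^2$. Suppose that $\mathfrak g$ contains all products of two elements of a space $E$ of linear forms. Suppose also that $v^2\in\mathfrak g$, and that $\{v,w\}\ne0$ for some $w\in E$. The identity
\[
\{v^2,ww'\}=2v\big(\{v,w\}w'+\{v,w'\}w\big),
\]
used first with $w'=w$ and then with any $w'\in E$, shows that $E$ may be replaced by $E+\R v$. Now $\{q_k,\ell_l\}=B_{kl}$ and $B_{1k}\ne0$. Starting from $E=\R q_1$, we can thus adjoin $\ell_1,\ell_2,\ell_3,q_2,q_3$. So $\mathfrak g$ contains all quadratic forms, and the subgroup is $Sp(6,\R)$. \epf

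\begin{lemma}[Sharing the damping]\label{share}
There is a smooth $p$ of some period $L$ such that $M=U_p(L)$ has six distinct eigenvalues on the unit circle, none equal to $1$, and
\begin{equation}\label{neg}
\Re\tr(PK)<0,\qquad K=\int_0^LU_p^{-1}\Gamma U_p\,d\tau,
\end{equation}
for each of the six spectral projections $P$ of $M$.
\end{lemma}

\pf Identify $\R^6$ symplectically with $\C^3$ so that $e^{\tau\mathcal A_{p^0}}=\mathrm{diag}(e^{i\omega_k\tau})$, with the $|\omega_k|$ distinct and nonzero. Let $\bar\Gamma$ be the mean of $e^{-\tau\mathcal A_{p^0}}\Gamma e^{\tau\mathcal A_{p^0}}$ over $\tau>0$. It commutes with $\mathcal A_{p^0}$. Hence $\bar\Gamma=\mathrm{diag}(d_1,d_2,d_3)$ with $d_k\in\C$, and $2\sum\Re d_k=\tr\Gamma$.

Consider the unitary map $S(c_1,c_2,c_3)=(ic_3,c_1,c_2)$. It is symplectic. As a real linear map, its eigenvalues are the six cube roots of $\pm i$. The three components of an eigenvector in $\C^3$ have equal moduli. So each spectral projection $P$ of $S$ satisfies
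\[
\Re\tr(P\bar\Gamma)=\tfrac13\sum\Re d_k=\tfrac16\tr\Gamma<0 .
\]
Simple eigenvalues on the unit circle stay there under small symplectic perturbations. Hence all symplectic matrices in a neighborhood of $S$ have the required spectrum, and satisfy $\Re\tr(P\bar\Gamma)\le\frac1{12}\tr\Gamma$.

By Lemma \ref{dense}, fix a control which produces a matrix $S'$ close to $S$. Precede it by the constant control $p^0$ for a long time $L'$, chosen so that $e^{L'\mathcal A_{p^0}}$ is close to the identity. Then $M=S'e^{L'\mathcal A_{p^0}}$ lies in the above neighborhood, and $K=L'\bar\Gamma+o(L')$. So \eqref{neg} holds for large $L'$. The conclusions are stable under small $L^1$ perturbations of $p$, so we may take $p$ smooth and periodic. \epf

\noindent{\it Proof of Proposition \ref{stable}}.\quad Take $p$ from Lemma \ref{share}. Since $1$ is not an eigenvalue of $M$, both \eqref{Vn} and the Hamiltonian system of $h_n$ have $L$-periodic solutions of size $O(n)$. On that scale the two vector fields differ by $O(n^2)$, and so do the two solutions. Their monodromy matrices therefore satisfy
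\[
M_n=M_n^h(1+nK)+O(n^2),\qquad M_n^h=M+O(n).
\]
The matrix $M_n^h$ is symplectic, so its eigenvalues have modulus one. By the perturbation formula for simple eigenvalues, those of $M_n$ have moduli $1+n\Re\tr(PK)+O(n^2)<1$. \epf

\section{Converging to an excited state}

We fix $p$ as in Proposition \ref{stable}, then a small $n$, and finally a large initial time $t_0$. Constants in $O(n^2)$ do not depend on $n$. Other constants may depend on $n$, but not on $t_0$. The index $k$ runs over $1,2,3$.

\subsection{The incoming wave}

The reference motion and the slow time are given by
\[
I^*(t)=(\e^4,n^2,\e^6),\qquad \vt^*(t)=\int_{t_0}^t\varpi(I^*)\,ds,\qquad \tau(t)=\int_{t_0}^tn\e^6ds .
\]
Note that $\tau\to\infty$. We measure the deviation of $z$ from this motion by $X=(\theta,J)$, where
\begin{equation}\label{scaled}
\vt=\vt^*+\theta,\qquad I=I^*+n\e^6J .
\end{equation}
Put $\varpi^n=\varpi(0,n^2,0)$, $\nu_k=m^k\cdot\varpi^n>0$ and $\nu_k'=2\varpi^n_1-\nu_k<0$. Define three signals
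\begin{equation}\label{alpha}
\alpha_k=\rho_k\,b_k(\tau)\,e^{-im^k\cdot\vt^*},\qquad (\rho_1,\rho_2,\rho_3)=(n\e^6,\ n^{-2}\e^6,\ \e^5).
\end{equation}
They satisfy $|\dot\alpha_k+i\nu_k\alpha_k|\lesssim\e^4\rho_k$.

We choose the shape of the wave so that, after scattering on $Q_n$, it is a standing wave. By \eqref{sym}, $W(0,n,0)\xi=W_1\xi+W_2\bar\xi$, where $W_1,W_2$ are complex linear and preserve real functions. They map $H^s_{-r}$ to $H^s_r$, $s=0,1$, with norm $O(n^2)$. A Neumann series gives {\it real} solutions $u_k,u_k'\in H^1_{-r}$ of
\begin{align*}
u_k&=\gamma_k^{-1}\Rim(\nu_k)G_{m^k}-\Rre(\nu_k)(W_1u_k+W_2u_k'),\\
u_k'&=-R^+(\nu_k')(W_1u_k'+W_2u_k).
\end{align*}
Define $\Xi_k\in H^1_r$ by $2\Xi_k=\gamma_k^{-1}G_{m^k}+i(W_1u_k+W_2u_k')$. Then the first equation becomes
\begin{equation}\label{uk}
u_k=2\Rim(\nu_k)\Xi_k-R^+(\nu_k)(W_1u_k+W_2u_k').
\end{equation}
The incoming wave is
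\[
F_0=\sum_k\int_{t_0}^\infty e^{i(s-t_0)H}P_c\Xi_k\,\alpha_k(s)\,ds .
\]
By \eqref{Str}, $\norm{F_0}_{H^1}\lesssim\norm{\e^5}_{L^2(t_0,\infty)}\lesssim t_0^{-1/18}$.

Given $X^0$ with $|X^0|\le\frac14$, let $z^0$ be the corresponding point under \eqref{scaled} at time $t_0$. We consider the data
\begin{equation}\label{data}
\psi(t_0)=\Phi(z^0)+\lambda T(z^0)F_0+v,\qquad |\lambda-1|+\norm v_{H^1\cap L^1}\le\e(t_0)^7,
\end{equation}
with $\lambda$ real. For large $t_0$, the conservation laws give $\norm{\psi(t)}_{H^1}\le Cn$ with $C$ independent of $n$. So \eqref{dec} is valid for all time. If $v=0$, then $z(t_0)=z^0$. Hence in general
\begin{equation}\label{init}
X(t_0)=X^0+O(\e(t_0)),\qquad \norm{\xi(t_0)-\lambda F_0}_{H^1\cap L^1}\lesssim\e(t_0)^7 .
\end{equation}

\begin{proposition}\label{trap}
For each small $n$ there is $X^0$ such that, if $t_0$ is large, every solution with data \eqref{data} satisfies
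\begin{equation}\label{boot}
|X(t)|\le1,\qquad\norm{\eta(t)}_{L^5}\le\e(t)^4
\end{equation}
for all $t\ge t_0$.
\end{proposition}

The proof is a continuity argument based on Lemmas \ref{disp} and \ref{bound}. In both lemmas we assume \eqref{boot} on an interval $[t_0,t_1]$ and work on that interval. In particular
\[
|z_0|\sim\e^2,\qquad|z_2|\sim\e^3,\qquad|z_1|=n+O(\e^6).
\]

\subsection{The dispersive component}

We use the frame rotating with the excited state. Let
\[
\omega=e^{-i\vt_1},\qquad\zeta_0=\bar\omega z_0,\qquad\zeta_2=\bar\omega z_2,\qquad a_k=\lambda\bar\omega\alpha_k,
\]
\[
\mu_1=n\zeta_2^2,\qquad\mu_2=n^4\bar\zeta_0^3,\qquad\mu_3=n^2\bar\zeta_0^2\zeta_2 .
\]
Then $z^{m^k}=\omega\mu_k+O(\e^{12})$. We assign a weight and a {\it type} in $\Z^2$ to these variables:
\[
\begin{array}{c|cccccc}
&\zeta_0&\zeta_2&a_1,\ \mu_1&a_2,\ \mu_2&a_3&\mu_3\\ \hline
\text{weight}&2&3&6&6&5&7\\
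\text{type}&(1,0)&(0,1)&(0,2)&(-3,0)&(-2,1)&(-2,1)
\end{array}
\]
Both are additive under products. Conjugation keeps the weight and changes the sign of the type. A monomial $\sigma$ of weight $w$ is $O(\e^w)$. If its type is $(l_0,l_2)$, put
\[
\nu(\sigma)=l_0(\varpi_0^n-\varpi_1^n)+l_2(\varpi_2^n-\varpi_1^n).
\]
Only finitely many monomials will occur. By A0, for small $n$ we have $\varpi_1^n+\nu(\sigma)\ne0$, and $\nu(\sigma)\ne0$ unless the type is zero.

Let $\mathcal S$ consist of $a_k$, $\mu_k$, $\zeta_0a_3$, $\bar\zeta_0a_3$ and their conjugates.

\begin{lemma}[Dispersion estimates]\label{disp}
We have
\begin{equation}\label{size}
\norm\eta_{\Lloc}\lesssim\e^5,\qquad\norm\eta_{L^5}\lesssim\e^{41/10},\qquad|y|\lesssim\e^8 .
\end{equation}
Each monomial $\sigma$ of weight $w$ satisfies
\begin{equation}\label{osc}
|\dot\sigma+i\nu(\sigma)\sigma|\lesssim\e^{w+4}.
\end{equation}
There are $U_\sigma\in\Lloc$, depending only on $n$, such that
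\begin{equation}\label{expand}
\bar\omega\eta=\sum_{\sigma\in\mathcal S}\sigma U_\sigma+O(\Lambda)\quad\text{in }\Lloc .
\end{equation}
The functions $U_{a_k}$ and $U_{\bar a_k}$ are real. Up to $O(n^2)$ in $\Lloc$,
\begin{equation}\label{U}
U_{a_k}=\gamma_k^{-1}\Rim(m^k\cdot\be)G_{m^k},\qquad U_{\mu_k}=-R^+(m^k\cdot\be)G_{m^k},\qquad U_{\bar a_k}=U_{\bar\mu_k}=0 .
\end{equation}
\end{lemma}

\pf By Lemma \ref{profile} (iii) and \eqref{GT}, $\G=O(\e^6)$ and $D\G=O(\e^3)$ in $H^1_r$. By \eqref{boot} and H\"older's inequality, $\norm{N_2}_{L^2_r}\lesssim\e^8$ and
\[
\norm{N_3}_{L^{5/4}}\le\norm\eta_{L^2}^{2/3}\norm\eta_{L^5}^{7/3}\lesssim t^{-28/27},\qquad
\norm{N_3}_{L^1}\le\norm\eta_{L^2}^{4/3}\norm\eta_{L^5}^{5/3}\lesssim t^{-20/27}.
\]
Use \eqref{decay} with $q=\infty$ for $s<t/2$ and with $q=5$ for $s>t/2$. It shows that the Duhamel integral of $N_3$ is bounded in $\Lloc$ by a constant times
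\begin{equation}\label{N3}
t^{-3/2+7/27}+t^{1/10-28/27}\lesssim\e^8 .
\end{equation}
Equation \eqref{mod} gives
\begin{equation}\label{y}
|y|\lesssim\e^3\norm\eta_{\Lloc}+\e^8\lesssim\e^7 .
\end{equation}
By \eqref{init} and \eqref{inc},
\begin{equation}\label{free}
e^{-i(t-t_0)H}\xi(t_0)=\sum_k2\omega a_k\Rim(\nu_k)\Xi_k+O(\Lambda)\quad\text{in }\Lloc .
\end{equation}
Duhamel's formula for \eqref{xi} now yields
\[
\norm{\xi(t)}_{\Lloc}\le C\e^5+O(n^2)\int_{t_0}^t\bka{t-s}^{-3/2}\norm{\xi(s)}_{\Lloc}ds .
\]
For small $n$, \eqref{conv} gives the first bound in \eqref{size}, and then \eqref{y} gives the third. All forcing terms in \eqref{xi} are now $O(\e^5)$ in $L^{5/4}$, and so are the $\alpha_k\Xi_k$. The evolution of $\xi(t_0)-\lambda F_0$ is $O(\e(t_0)^7\bka{t-t_0}^{-9/10})$ in $L^5$. Thus
\[
\norm{\xi(t)}_{L^5}\lesssim\e^5+\int_{t_0}^\infty|t-s|^{-9/10}s^{-5/9}ds\lesssim\e^{41/10}.
\]
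This proves \eqref{size}. Since $\varpi(I)-\varpi^n=O(\e^4)$ and $|y|\lesssim\e^8$, we have $|\dot z_j+i\varpi_j^nz_j|\lesssim\e^4|z_j|$. This and \eqref{alpha} prove \eqref{osc}.

We next construct coefficients $\tilde U_\sigma$ for $\xi$. By \eqref{sym} and Taylor's formula,
\[
\bar\omega W(z)\omega=W(0,n,0)+W'(\zeta_0)+O(\e^3),
\]
where $W'$ is real linear in $\zeta_0$. Define $\mathcal F_\sigma^0\in L^2_r$ by matching monomials in
\[
\sum_{\sigma\in\mathcal S}\sigma\mathcal F_\sigma^0=\sum_k\mu_kG_k(n^2)+W'(\zeta_0)(a_3u_3+\bar a_3u_3').
\]
Let $U^{\rm in}_{a_k}=2\Rim(\nu_k)\Xi_k$, and $U_\sigma^{\rm in}=0$ for the other $\sigma$. The system
\[
\tilde U_\sigma=U^{\rm in}_\sigma-R^+(\varpi_1^n+\nu(\sigma))\mathcal F_\sigma,\qquad
\mathcal F_\sigma=\mathcal F_\sigma^0+W_1\tilde U_\sigma+W_2\overline{\tilde U_{\bar\sigma}}
\]
has a unique solution, given by a Neumann series. By \eqref{uk}, $\tilde U_{a_k}=u_k$ and $\tilde U_{\bar a_k}=u_k'$, which are real. As $\varpi^n=\be+O(n^2)$, Lemma \ref{linear} shows that the $\tilde U_\sigma$ satisfy \eqref{U}.

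Put $\xi'=\xi-\omega\sum\sigma\tilde U_\sigma$. By construction,
\[
W(z)\xi+P_c(\G+N_2-iD\Phi\,y)=\sum_\sigma\omega\sigma\mathcal F_\sigma+W(z)\xi'+O(\e^8)\quad\text{in }L^2_r .
\]
Insert this in Duhamel's formula, apply \eqref{ret} to each $\omega\sigma$, and use \eqref{N3} and \eqref{free}. The explicit terms cancel, and we get
\[
\norm{\xi'(t)}_{\Lloc}\le C\Lambda+O(n^2)\int_{t_0}^t\bka{t-s}^{-3/2}\norm{\xi'(s)}_{\Lloc}ds .
\]
Hence $\xi'=O(\Lambda)$ by \eqref{conv}. Finally expand $\bar\omega T(z)\omega$ as we did for $W$. Its constant term is $1+O(n^2)$ and commutes with conjugation. Up to $O(\e^8)$, its term linear in $\zeta_0$ changes only the coefficients of $\zeta_0a_3$, $\bar\zeta_0a_3$ and their conjugates. This gives \eqref{expand} with the stated properties. \epf

\subsection{The bound state components}

We now regard $X$ as a function of $\tau$.

\begin{lemma}[Reduced equations]\label{bound}
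There is a family of vector fields of the form \eqref{Vn}, independent of $t_0$ and of the data, such that
\begin{equation}\label{red}
X(\tau'')-X(\tau')=\int_{\tau'}^{\tau''}\mathcal V_n(X,\tau)\,d\tau+O(\e(t_0))
\end{equation}
whenever $0\le\tau'\le\tau''\le\min(\tau'+L,\tau(t_1))$.
\end{lemma}

\pf By \eqref{size} and Lemma \ref{profile} (ii), the last two terms of \eqref{mod} are $O(\e^{13}|w|)$. For $N_3$ we use here the bound $\norm\eta_{\Lloc}\norm\eta_{L^5}^2$. Take $w=\partial_{\vt_j}$ and $w=I_j\partial_{I_j}$. Lemma \ref{profile} (iv) gives
\begin{equation}\label{ham}
\dot I_j=-2\partial_{\vt_j}\HH+O(\e^{13}),\qquad I_j(\dot\vt_j-\varpi_j(I))=2I_j\partial_{I_j}\HH+O(\e^{13}).
\end{equation}

{\bf Step 1: Expansion.} By Lemma \ref{profile} (iii), \eqref{sym} and \eqref{GT}, up to terms of weight at least $8$,
\begin{equation}\label{Gexp}
\G=\sum_k\big(z^{m^k}G_k^+(I_1)+\omega^2\overline{z^{m^k}}G_k^-(I_1)\big),
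\end{equation}
where $G_k^\pm$ are real, $G_k^+(n^2)=P_cG_{m^k}+O(n^2)$ and $G_k^-(n^2)=O(n^2)$. The operators $\partial_{\vt_j}$ and $I_j\partial_{I_j}$ do not lower weights. When applied to $Df(\Phi)$, they produce weight at least $2$ if $j=0$ and at least $3$ if $j=2$. So \eqref{ham} gives
\begin{equation}\label{th01}
\dot\vt_0-\varpi_0(I)=O(\e^7),\qquad\dot\vt_1-\varpi_1(I)=O(\e^{10}).
\end{equation}

Now substitute \eqref{expand} in the derivatives of $\HH$. Up to $O(\e^5\Lambda)$, each becomes a linear combination, with constant coefficients, of monomials of weights $10$, $11$ and $12$. These have the form $\sigma\sigma'$, $\zeta_0\sigma\sigma'$ or $\bar\zeta_0\sigma\sigma'$, with $\sigma,\sigma'\in\mathcal S$. In the last two cases $\sigma,\sigma'\in\{a_3,\bar a_3\}$, and the type is not zero. From the table of types, the monomials of type zero are
\begin{equation}\label{res}
|a_k|^2,\qquad\bar\mu_ka_k,\qquad\mu_k\bar a_k,\qquad|\mu_1|^2,\qquad|\mu_2|^2 .
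\end{equation}

{\bf Step 2: Terms of type zero.} We compute them in the equations of $I$ and $\vt_2$. The quadratic part of \eqref{HH} contributes such terms only to $\dot I_1$, through
\[
2\kappa\Im\int Q_n^2(\bar\omega\eta)^2dx .
\]
Here the coefficient of $|a_k|^2$ is $4\kappa\Im\int Q_n^2U_{a_k}U_{\bar a_k}=0$, since these functions are real. This is the reason for our choice of $\Xi_k$. The coefficients of the other monomials in \eqref{res} are $O(n^2)$.

The linear part of \eqref{HH} contains no $|a_k|^2$. By \eqref{U},
\[
(G_k^+,U_{a_k})=1+O(n^2),\qquad(G_k^+,U_{\mu_k})=-(\beta_k+i\gamma_k)+O(n^2).
\]
Also $\partial_{\vt_j}z^m=-im_jz^m$ and $2I_2\partial_{I_2}z^m=|m_2|z^m$. Hence the terms of type zero in $\dot I$ and in $I_2(\dot\vt_2-\varpi_2)$ are respectively
\begin{equation}\label{avg}
2\sum_{k=1}^3m^k\Im(\bar\mu_ka_k)-2\sum_{k=1}^2\gamma_km^k|\mu_k|^2,\qquad
\sum_{k=1}^3m_2^k\Re(\bar\mu_ka_k)-2\beta_1|\mu_1|^2,
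\end{equation}
plus combinations of $\bar\mu_ka_k$, $\mu_k\bar a_k$, $|\mu_1|^2$ and $|\mu_2|^2$ with constant coefficients $O(n^2)$.

{\bf Step 3: Scaling.} By \eqref{scaled} and \eqref{alpha}, up to $O(\e^{14})$,
\[
\bar\mu_ka_k=\lambda n^2\e^{12}(1+nJ_2)^{m_2^k/2}b_ke^{im^k\cdot\theta},\quad
|\mu_1|^2=n^2\e^{12}(1+nJ_2)^2,\quad|\mu_2|^2=n^8\e^{12}.
\]
Since $\dot\e=-\e^{10}/9$, we also have
\[
\dot J=\frac{\dot I}{n\e^6}+O(\e^7),\qquad
\dot\theta=n\e^6D\varpi(0,n^2,0)J+(\dot\vt-\varpi(I))+O(\e^{10}).
\]
Keep in these two equations the term linear in $J$ and the terms of Step 2, set $\lambda=1$, and divide by $d\tau/dt=n\e^6$. This defines $\mathcal V_n$. Using $D\varpi(0,n^2,0)=A+O(n^2)$ and $I_2=\e^6(1+nJ_2)$, we find that its components are
\begin{align*}
\theta'&=AJ+n\Big[\sum_km_2^k\Re(b_ke^{im^k\cdot\theta})-2\beta_1\Big](0,0,1)+O(n^2),\\
J'&=\sum_km^k(2+nm_2^kJ_2)\Im(b_ke^{im^k\cdot\theta})-2\gamma_1m^1-4n\gamma_1J_2m^1+O(n^2).
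\end{align*}
The remainders are explicit smooth periodic functions, of size $O(n^2)$ in $C^2$. This is \eqref{Vn}.

{\bf Step 4: Errors.} The time interval corresponding to $[\tau',\tau'']$ has length $O(\e^{-6})$, which is $o(t)$. So $\e$ is essentially constant on it, and $\int\Lambda\,dt\lesssim\e^2$ there. The errors in $\dot X$ collected above, including \eqref{th01}, are $O(\e^{-1}\Lambda)$. They contribute $O(\e)$ to \eqref{red}. Replacing $\lambda$ by $1$ contributes $O(\e(t_0)^7)$.

It remains to treat the monomials $\sigma$ of nonzero type. They have weight at least $10$, and enter $\dot X$ as constant multiples of $\sigma/g$, with $g=\e^6$ or $g=I_2$. In both cases $g\sim\e^6$ and $|\dot g|\lesssim\e^4g$. By \eqref{osc},
\[
\frac\sigma g=\frac d{dt}\,\frac{i\sigma}{\nu(\sigma)g}+O(\e^8).
\]
So they contribute $O(\e^4)+O(\e^2)$. \epf

\subsection{Proof of the main results}

\noindent{\it Proof of Proposition \ref{trap}}.\quad Let $X_n$ be the periodic solution of Proposition \ref{stable}, and take $X^0=X_n(0)$. There is a norm on $\R^6$ in which the monodromy matrix is a strict contraction. Hence there is a closed ball $\mathcal D$ about $X^0$, in this norm, which the time $L$ map of $\mathcal V_n$ sends into a smaller concentric ball. We may assume that the trajectories starting in $\mathcal D$ stay in $|X|\le\frac14$.

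For large $t_0$, $X(t_0)\in\mathcal D$ by \eqref{init}. Also $\norm{\eta(t_0)}_{L^5}\lesssim\e(t_0)^{41/10}$, by \eqref{init} and \eqref{decay} applied to $F_0$. So \eqref{boot} holds strictly at $t_0$. Suppose it holds on $[t_0,t_1]$. By \eqref{red} and Gronwall's inequality, over each period $X$ stays within $C\e(t_0)$ of the trajectory of $\mathcal V_n$ with the same starting point. For large $t_0$, induction shows that $X\in\mathcal D$ at each multiple of $L$, and that $|X|\le\frac12$ on $[t_0,t_1]$. By \eqref{size}, $\norm\eta_{L^5}\le\frac12\e^4$ there. By continuity, \eqref{boot} holds for all $t\ge t_0$. \epf

\noindent{\it Proof of Theorem \ref{main}}.\quad Consider a solution from Proposition \ref{trap}. Then $z_\perp\to0$, $|z_1|\to n$ and $\norm\xi_{\Lloc}\to0$. Therefore $\psi-e^{-i\vt_1}Q_n-\xi\to0$ in $H^1$. By the H\"older and Sobolev inequalities,
\[
\norm{W(z)\xi+P_cN}_{W^{1,6/5}}\le O(n^2)\norm\xi_{W^{1,6}}.
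\]
The other forcing terms in \eqref{xi} are $O(t^{-2/3})$ in $W^{1,6/5}$, and so are square integrable in time. Applying \eqref{Str} on finite intervals, we get $\xi\in L^2([t_0,\infty);W^{1,6})$. Then $e^{itH}\xi(t)$ converges in $H^1$. Linear scattering for $H$ gives $\xi-e^{it\Delta}\psi_+\to0$ in $H^1$ for some $\psi_+$.

Now put $\psi_*=\Phi(z^0)$, $F=T(z^0)F_0$ and $\delta'=\e(t_0)^7$. Multiply the data by a constant phase so that $z_1^0>0$, and translate $t_0$ to $0$. As $t_0\to\infty$, we have $\psi_*\to Q_n$ in $H^1\cap L^1$ and $F\to0$ in $H^1$. \epf

\noindent{\it Proof of Corollary \ref{cor}}.\quad Apply Theorem \ref{main}, decreasing $\delta'$ so that all its data lie in $\mathcal B$. Let $v_l$ be unit vectors of $H^1\cap L^1$ with dense real span, and let $g_l$ be independent standard real Gaussian variables. Set
\[
\psi_0=g_0F+\sum_{l\ge1}2^{-l}g_lv_l .
\]
The series converges almost surely in $H^1\cap L^1$, and its law has full support there. So the law of $\psi_0$ is a centered Gaussian measure of full support on $H^1$. With positive probability, $g_0$ is within $\delta'/2$ of $1$ and the series is within $\delta'/2$ of $\psi_*$. In that event $\psi_0\in\mathcal B$.

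For a Lipschitz hypersurface, there is an open cone of directions such that every line in one of these directions meets it at most once. This cone contains a finite combination of the $v_l$. By Fubini's theorem the hypersurface has measure zero. So countably many of them cannot cover $\mathcal B$. \epf

\section{Potentials satisfying the assumptions}

In this section we prove Proposition \ref{example}. We modify a potential near one point so that all the eigenfunctions have a tall narrow peak there. The integrals in A2 and A3 are then dominated by the peak and can be computed.

\medskip\noindent{\bf Step 1: The initial potential.} Take three nonpositive wells in $C_c^\infty$, each with exactly one eigenvalue and with neither an eigenvalue nor a resonance at zero. Scale them so that the eigenvalues are $-1.4$, $-1$ and $-0.45$. Let $V_0$ be a sum of distant translates of the wells, and $H_0=-\Delta+V_0$. As the distances grow, the Birman--Schwinger operators at nonpositive energies decouple in norm. So $H_0$ satisfies A1, and also A0 except possibly for rational independence.

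Outside the support of $V_0$,
\[
\phi_j(x)=|x|^{-1}e^{-\sqrt{|e_j|}\,|x|}\big(c_j(x/|x|)+o(1)\big),
\]
where $c_j$ is analytic and, by unique continuation, not identically zero. In particular the $\phi_j^2$ are linearly independent, and the map $V\mapsto\be$ is a submersion. After a small perturbation in $C_c^\infty$, A0 holds.

For $k=1,\dots,4$ fix a distorted plane wave $\Psi_k$ of $H_0$ with energy $m^k\cdot\be$. Its modulus tends to $1$ at infinity. So we can choose a distant point, which we take as the origin, at which $\Psi_k(0)\ne0$ and the numbers $P_j=\phi_j(0)^2$ satisfy $0<P_0\ll P_1\ll P_2$. The matrix $A^\infty_{jl}=(2-\delta_{jl})P_jP_l$ then satisfies A3. Indeed, to leading order its matrix $B$ has
\[
B_{11}\approx4P_2^2,\qquad B_{12}\approx16P_1P_2,\qquad B_{13}\approx2P_2^2,\qquad B_{22}\approx16P_1^2 .
\]
Moreover $\det(m^1,m^2,m^3)=1$, so $\det B=\det A^\infty=5(P_0P_1P_2)^2$.

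\medskip\noindent{\bf Step 2: The peak.} Let $D_\rho=\{|x|<\rho\}$. Let $\chi\in C_c^\infty$ be radial, positive in $D_1$ and zero elsewhere. For small $\delta>0$ put
\[
\Theta=1+\delta^{-4/5}\chi(x/\delta),\qquad H_\delta=H_0+\frac{\Delta\Theta}\Theta,\qquad
\mathcal L=\Theta^{-1}H_\delta\Theta=-\Theta^{-2}\dv\Theta^2\nabla+V_0 .
\]
We have
\[
\int_{D_\delta}\Theta^2\sim\delta^{7/5},\qquad s:=\int_{D_\delta}\Theta^4\sim\delta^{-1/5}.
\]
The quadratic form of $H_\delta$ at $\Theta u$ is $\int\Theta^2|\nabla u|^2+V_0|u|^2$. It dominates the form of $H_0$ at $u$, which is positive definite on a subspace of $\dot H^1$ of codimension three. As test functions $u$ we can use the $\phi_j$, modified to be constant on $D_\delta$. By the min-max principle, $H_\delta$ has exactly three negative eigenvalues, they converge to the $e_j$, and zero is neither an eigenvalue nor a resonance.

We need a compactness property. Suppose that $u_\delta$ and $\mathcal Lu_\delta$ are locally uniformly bounded as $\delta\to0$. Then a subsequence of $u_\delta$ converges locally uniformly to some $u$, and $H_0u$ is the weak limit of $\mathcal Lu_\delta$. Away from the origin this is elliptic regularity. The limit is bounded and has bounded Laplacian, so its singularity at the origin is removable. The radial solution of $\dv(\Theta^2\nabla b)=\Theta^2$ with $b(0)=0$ satisfies $0\le b(\rho)\lesssim\rho^2+\delta^{2/5}$. The maximum principle for $u_\delta\pm Cb$ gives
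\[
\mathop{\rm osc}_{D_\rho}u_\delta\le\mathop{\rm osc}_{\partial D_\rho}u_\delta+C(\rho^2+\delta^{2/5}),
\]
which proves the uniform convergence near the origin.

Let $\mathcal X=e^{-c|x|}L^\infty$ with $c>0$ small. The compactness property has three consequences.
\begin{enumerate}
\item[(a)] The normalized eigenfunctions of $H_\delta$, divided by $\Theta$ and with suitable signs, are bounded in $\mathcal X$ and converge uniformly to the $\phi_j$.
\item[(b)] If $\nu_\delta\to\nu<-c^2$ and $\nu$ is not an eigenvalue of $H_0$, then $(\mathcal L-\nu_\delta)^{-1}$ is uniformly bounded on $\mathcal X$.
\item[(c)] The corresponding distorted plane waves $\Psi_{k,\delta}$ of $H_\delta$, divided by $\Theta$, are uniformly bounded and converge locally uniformly to $\Psi_k$.
\end{enumerate}
In each case, the solution outside a fixed large ball is controlled by the data and by its supremum on that ball. If this supremum were unbounded in (b) or (c), we could divide by it and pass to the limit. The limit would be a nonzero decaying or outgoing solution of the homogeneous equation for $H_0$, which is impossible. The limit in (c) is then identified by uniqueness. For (a), normalize first by this supremum, and use $\int_{D_\delta}\Theta^2\to0$ to pass to the limit in the $L^2$ norm.

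\medskip\noindent{\bf Step 3: The resolvent on the peak.} Say that a family $g_\delta$ has {\it peak value} $a$ if it is bounded in $\mathcal X$ and $\sup_{D_\delta}|g_\delta-a|\to0$. We claim that then, for $\nu_\delta$ as in (b),
\begin{equation}\label{peak}
u_\delta=\frac{4\pi\delta}s(\mathcal L-\nu_\delta)^{-1}(\Theta^2g_\delta)\quad\text{also has peak value }a .
\end{equation}
Let $Y$ be the decaying radial solution of
\[
-\dv(\Theta^2\nabla Y)=4\pi\delta s^{-1}\Theta^41_{D_\delta}.
\]
Outside $D_\delta$ we have $Y=\delta/|x|$. Inside, $|\nabla Y|\lesssim|x|\delta^{-2}\Theta^{-2}$, so $Y=1+o(1)$ by dominated convergence. Let $\tilde Y$ solve the same equation with the right side multiplied by $g_\delta$. The maximum principle gives $|\tilde Y-aY|\le o(1)Y$.

Fix a cutoff $\chi_1$ equal to $1$ near the origin. Then $(\mathcal L-\nu_\delta)(u_\delta-\chi_1\tilde Y)$ is bounded in $\mathcal X$ and tends to zero away from the origin. By (b) and compactness, $u_\delta-\chi_1\tilde Y$ is bounded in $\mathcal X$ and tends to zero locally uniformly. This proves \eqref{peak}.

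\medskip\noindent{\bf Step 4: Conclusion.} Apply the recursion \eqref{Gm} to $H_\delta$, and put $\varkappa=-\kappa s/(4\pi\delta)$. By (a), \eqref{peak} and induction on $\norm m$,
\[
\varphi_m=\varkappa^{(\norm m-1)/2}\,\Theta\,u_m,\qquad G_m=\kappa\,\varkappa^{(\norm m-3)/2}\,\Theta^3g_m,
\]
where $u_m$ and $g_m$ both have peak value $N_m\prod_j\phi_j(0)^{|m_j|}$. Here $N_m=1$ if $\norm m=1$, and otherwise $N_m=\sum N_aN_bN_c$ with the sum as in \eqref{Gm}. In particular $N_m>0$. Since $s\to\infty$, (c) gives for $m=m^k$
\[
\int G_m\Psi_{k,\delta}\,dx=\kappa\,\varkappa^{(\norm m-3)/2}\,s\Big(N_m\Psi_k(0)\prod_j\phi_j(0)^{|m_j|}+o(1)\Big)\ne0 .
\]
So the distorted Fourier transform of $G_{m^k}$ does not vanish identically on the resonant sphere, which means that $\gamma_k>0$. In the same way $s^{-1}A\to\kappa A^\infty$. Thus A1--A3 hold for $H_\delta$ when $\delta$ is small.

These conditions, and all of A0 except rational independence, are stable under small perturbations of the potential with fixed compact support. A last perturbation as in Step 1 gives rational independence. This proves Proposition \ref{example}. \epf

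\end{document}
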